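\documentclass[11pt,reqno]{amsproc}
\title[Vanishing surface tension for the Muskat problem]{An elementary proof of the vanishing surface tension limit for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, stmaryrd}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\RE}{Re}

\def\eps{\varepsilon}
\def\na{\nabla}
\def\p{\partial}
\def\ld{\lambda}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\la{\langle}
\def\ra{\rangle}
\def\mez{\frac{1}{2}}
\def\tdm{\frac{3}{2}}
\def\Rr{\mathbb{R}}
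\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\sD{\mathsf{D}}
\def\sM{\mathsf{M}}
\def\RT{\mathrm{RT}}
\def\Id{\mathrm{Id}}
\def\ma{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\wt{\widetilde}

\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Flynn and Nguyen showed that for Rayleigh-Taylor stable data in $H^s(\Rr^d)$, $s>1+\frac d2$, solutions of the Muskat problem with surface tension $\s$ exist for a time independent of $\s$ and converge as $\s\to0$. The rate is $\sqrt\s$ in $H^{s-1}$ and, when $s\ge2$, it is $\s$ in $H^{s-2}$. We give a short, self-contained proof of this theorem in its full generality. The proof uses no paradifferential calculus and no earlier result on the Dirichlet-Neumann operator or the Muskat problem. It rests on an exact identity for the difference of two Darcy fluxes and on a scalar ordinary differential equation. It also removes the restriction $s\ge2$.
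\end{abstract}

\maketitle

\section{Introduction}
An interface between two fluids in a porous medium moves under gravity and surface tension. The latter enters through the pressure jump $\lb p\rb=\s H$, where $H$ is the curvature, and makes the evolution parabolic of order three. When $\s=0$ the evolution is of order one, and its parabolicity is expressed by the Rayleigh-Taylor condition. The limit $\s\to0$ is therefore singular. It was justified for smooth stable data by Ambrose \cite{Amb} and by Liu and Ambrose \cite{LiuAmb}. Flynn and Nguyen \cite{FN} reached all subcritical Sobolev spaces, where the curvature may be unbounded, and obtained the optimal rate.

To our knowledge, the proof in \cite{FN} is the only one at this regularity. It builds on paralinearization and contraction theorems for the Dirichlet-Neumann operator \cite{ABZ,NgPa}, on trace theory in screened Sobolev spaces \cite{LeoTice}, and on well-posedness for fixed $\s>0$ \cite{Ng}. To these it adds contraction estimates for the operators that couple the two phases. The purpose of this paper is to prove the theorem without any of these results. Three observations make this possible.
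\begin{itemize}
\item[(i)] In flattened coordinates, Darcy's law consists of two bilinear relations. Hence the difference of two solutions solves \emph{exactly} a linear transmission problem. The derivatives of one solution solve a problem of the same form.
\item[(ii)] This linear problem is only needed for gradients in $L^2_zH^\sigma_x$ with $|\sigma|\le s-1$, and its coefficients lie in $L^\infty_zH^{s-1}_x$. In the bulk, ordinary products are therefore bounded, and there is no need for paraproducts.
\item[(iii)] After a windowed Fourier transform, the linear problem reduces in each phase to a scalar first order equation in the vertical variable. Adding the two resulting boundary relations gives the principal symbol.
\end{itemize}
One linear statement, Proposition \ref{prop:symbol}, then supplies the coercivity needed for the uniform bounds, for existence and uniqueness, and for both rates.

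\subsection{The Muskat problem}
The interface is the graph $\Sigma=\{y=\eta(t,x)\}$, $x\in\Rr^d$, and the fluids fill
\[
\Omega^-=\{b^-(x)<y<\eta(t,x)\},\qquad \Omega^+=\{\eta(t,x)<y<b^+(x)\}.
\]
Each rigid boundary $\Gamma^\pm=\{y=b^\pm(x)\}$ is either a Lipschitz graph, possibly unbounded, or empty ($b^\pm=\pm\infty$). The viscosities are $\mu^\pm$ and the densities are $\rho^\pm$. We write $\lb a\rb=a^--a^+$ for jumps across the interface, $\g=g\lb\rho\rb$, and $\la\cdot\ra=(1+|\cdot|^2)^\mez$. Darcy's law reads
\[
\mu^\pm u^\pm=-\na_{x,y}(p^\pm+\rho^\pm gy),\qquad \di_{x,y}u^\pm=0\quad\text{in }\Omega^\pm .
\]
The normal velocity vanishes on $\Gamma^\pm$, is continuous across $\Sigma$, and transports $\Sigma$. The pressure obeys
\[
\lb p\rb=\s H(\eta),\qquad H(\eta)=-\di\big(\la\na\eta\ra^{-1}\na\eta\big).
\]
In the one-phase problem $\mu^+=\rho^+=0$. The upper domain and the continuity of the normal velocity are then dropped, and every function with superscript $+$ is taken to be zero.

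For $f\in H^\mez(\Rr^d)$, the \emph{potential with jump $f$} is the function $\phi=(\phi^-,\phi^+)$ such that $\na_{x,y}\phi^\pm\in L^2(\Omega^\pm)$, $\lb\phi\rb=f$ and
\bq\label{transmission}
\sum_\pm\frac1{\mu^\pm}\int_{\Omega^\pm}\na_{x,y}\phi^\pm\cdot\na_{x,y}v^\pm\,dxdy=0\qquad\text{whenever }\na_{x,y}v^\pm\in L^2(\Omega^\pm),\ \lb v\rb=0.
\eq
The sum runs over the phases that are present. With $n$ the upward unit normal, set
\[
L(\eta)f=\frac1{\mu^-}\la\na\eta\ra\,\p_n\phi^-\vert_\Sigma .
\]
The functions $p^\pm+\rho^\pm gy$ form the potential with jump $\g\eta+\s H(\eta)$. Thus the Muskat problem is the equation
\bq\label{evol}
\p_t\eta+\g\,\cG(\eta)+\s\,\cC(\eta)=0,\qquad \cG(\eta)=L(\eta)\eta,\quad \cC(\eta)=L(\eta)H(\eta).
\eq
The Rayleigh-Taylor coefficient is
\[
\RT(\eta)=1-\lb\p_y\phi\rb,\qquad \phi\text{ the potential with jump }\eta .
\]
These are the equation and the coefficient studied in \cite{FN}. In the notation used there, $\phi^\pm\vert_\Sigma=J^\pm f$, $\p_y\phi^\pm\vert_\Sigma=\mathfrak B^\pm J^\pm f$, and our $L$ is $G^-J^-/\mu^-$.

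\subsection{Main result}
By a \emph{solution} on $[0,T]$ we mean a function $\eta\in C([0,T];L^2)\cap L^\infty([0,T];H^s)$ that stays at positive distance from $\Gamma^\pm$, belongs to $L^2([0,T];H^{s+\tdm})$ if $\s>0$, and satisfies \eqref{evol} in the sense of distributions.

\begin{theo}\label{theo:main}
Let $d\ge1$, $s>1+\frac d2$ and $\g>0$, with one phase or two. Suppose that $\eta_0\in H^s(\Rr^d)$ satisfies
\[
\inf_{\Rr^d}\RT(\eta_0)\ge2\ma>0,\qquad \dist(\eta_0,\Gamma^\pm)\ge2h>0 .
\]
There are a time $T_*>0$ depending only on $\|\eta_0\|_{H^s}$ and $(\ma,h,s,d,\mu^\pm,\g)$, and a nondecreasing function $\cF$ depending only on $(h,s,d,\mu^\pm,\g)$, with the following properties. All time norms are taken over $[0,T_*]$.

(i) For every $\s\in[0,1]$, equation \eqref{evol} has a unique solution $\eta^{(\s)}$ on $[0,T_*]$ with initial datum $\eta_0$. It belongs to $C([0,T_*];H^s)$ and satisfies
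\begin{align}
&\|\eta^{(\s)}\|_{L^\infty H^s}+\|\eta^{(\s)}\|_{L^2H^{s+\mez}}+\sqrt\s\,\|\eta^{(\s)}\|_{L^2H^{s+\tdm}}\le\cF(\|\eta_0\|_{H^s},\ma^{-1}),\label{main:bound}\\
&\inf_{[0,T_*]\times\Rr^d}\RT(\eta^{(\s)})>\ma,\qquad \inf_{t\in[0,T_*]}\dist(\eta^{(\s)}(t),\Gamma^\pm)>h.\label{main:RT}
\end{align}

(ii) For every $\s\in(0,1]$,
\begin{align}
\|\eta^{(\s)}-\eta^{(0)}\|_{L^\infty H^{s-1}}+\|\eta^{(\s)}-\eta^{(0)}\|_{L^2H^{s-\mez}}&\le\sqrt\s\,\cF(\|\eta_0\|_{H^s},\ma^{-1}),\label{main:root}\\
\|\eta^{(\s)}-\eta^{(0)}\|_{L^\infty H^{s-2}}+\|\eta^{(\s)}-\eta^{(0)}\|_{L^2H^{s-\tdm}}&\le\s\,\cF(\|\eta_0\|_{H^s},\ma^{-1}).\label{main:opt}
\end{align}
\end{theo}
Here and below, terms carrying a factor $\s$ are absent when $\s=0$.

\begin{rema}
Taking $\s=\s_n\to0$ gives Theorem 1.1 of \cite{FN}. The normalization $\s\le1$ is the one made in Section 5 of that paper, and any bounded range would do. Two points are slightly stronger here. The estimate \eqref{main:opt} does not require $s\ge2$, so it covers the case $d=1$, $\tdm<s<2$. Moreover, the limit $\eta^{(0)}$ is continuous in time with values in $H^s$.
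\end{rema}

\begin{rema}
Several ideas are borrowed. The smoothing change of variables follows \cite{Lannes,ABZ}, and the variational treatment of the two phases follows \cite{NgPa,FN}. Identity \eqref{identity} is a finite difference form of the computation behind Alinhac's good unknown \cite{Ali} and Lannes' shape derivative formula \cite{Lannes}. Equation \eqref{ODE} is a constant coefficient version of the factorization in \cite{ABZ}. The proof of G\r arding's inequality by wave packets goes back to C\'ordoba and Fefferman \cite{CorFef}, and our Galerkin construction is in the spirit of \cite{KatoLai}. The last step, in which the capillary term is a source controlled by the dissipation, is that of \cite{FN}.

For the Muskat problem, estimates in the flattened bulk were used in \cite{CGS}. Freezing of coefficients is used with layer potentials in \cite{MatPro}, for $\s=0$ and no boundaries, and with Schauder estimates in \cite{CHN}, for fixed $\s>0$. An essentially self-contained well-posedness proof for $d=1$, $\s=0$, equal viscosities and no boundaries is given in \cite{AL}.
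\end{rema}

Section \ref{section:prelim} contains the linear theory. We deduce the uniform {\it a priori} estimates in Section \ref{section:apriori} and the contraction estimates in Section \ref{section:contraction}. Theorem \ref{theo:main} is proved in Section \ref{section:proof}. Appendix \ref{appendix} proves two lemmas of Fourier analysis that are independent of the rest.

\section{Preliminaries}\label{section:prelim}
\subsection{Notation and function spaces}
We fix
\[
m=s-1,\qquad 0<\delta<\min\Big(\mez,\ m-\frac d2\Big),\qquad R\ge\|\eta_0\|_{H^s}+1 .
\]
In particular $m-\delta>\frac d2\ge\mez$. Positive constants $c$ and $C$ depend only on $(R,\ma,h,s,d,\mu^\pm,\g)$ and on the Sobolev indices and strip widths in use. They never depend on $\s$, and $C$ and $c^{-1}$ are taken nondecreasing in $R$ and $\ma^{-1}$.

Let $\Lambda=\la D_x\ra$, and let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The norm and inner product of $H^\sigma(\Rr^d)$ are $\|\cdot\|_\sigma$ and $(\cdot,\cdot)_\sigma$. The latter also pairs $H^{\sigma-k}$ with $H^{\sigma+k}$. Besides Sobolev embedding and interpolation, we use two textbook facts.
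\begin{itemize}
\item[(M)] (Moser's estimate, \cite[\S3.1]{Taylor}.) If $\Psi$ is smooth, $\Psi(0)=0$ and $\sigma>0$, then $\|\Psi(u)\|_\sigma\le C(\Psi,\|u\|_{L^\infty})\|u\|_\sigma$.
\item[(T)] (Trace theorem, \cite[Chapter 1]{LM}.) Let $I$ be a bounded interval and $k>0$. If $u\in L^2(I;H^{\sigma+k})$ and $u'\in L^2(I;H^{\sigma-k})$, then $u\in C(\overline I;H^\sigma)$, with norm controlled by these two norms, and $(\|u\|_\sigma^2)'=2(u',u)_\sigma$.
\end{itemize}
We also use the product rule, which is part of Lemma \ref{lemm:comm}:
\bq\label{product}
\|au\|_\sigma\le C\|a\|_m\|u\|_\sigma,\qquad |\sigma|\le m .
\eq

Let $I_\ell=(-\ell,\ell)$ for two phases and $I_\ell=(-\ell,0)$ for one phase. Set
\[
S_\ell=\Rr^d_x\times I_\ell,\qquad X^\sigma_\ell=L^2(I_\ell;H^\sigma),\qquad S=S_{h/2},\qquad X^\sigma=X^\sigma_{h/2}.
\]
The vertical variable is $z$, jumps are taken across $\{z=0\}$, and $\mu=\mu^\pm$ for $\pm z>0$. The gradient $\na=(\na_x,\p_z)$ is computed separately on each side of $\{z=0\}$. In contrast, for a field $F=(F^x,F^z)$ the equation $\di F=0$ is always meant in distributions on the whole strip. In that case $\p_zF^z=-\di_xF^x$. Since also $\p_z\na_x\varphi=\na_x\p_z\varphi$, (T) gives
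\bq\label{trace}
\|F^z\|_{C(\overline{I_\ell};H^{\sigma-\mez})}\le C\|F\|_{X^\sigma_\ell},\qquad \|\na_x\varphi\|_{L^\infty(I_\ell;H^{\sigma-\mez})}\le C\|\na\varphi\|_{X^\sigma_\ell}.
\eq
Potentials need not be square integrable. We remove their low frequencies by setting $\varphi^\sharp=-\Lambda^{-2}\di_x(\na_x\varphi)$, so that
\bq\label{sharp}
\|\varphi^\sharp\|_{X^\sigma_\ell}\le\|\na\varphi\|_{X^{\sigma-1}_\ell},\qquad \na\varphi^\sharp=(1-\Lambda^{-2})\na\varphi,\qquad \lb\varphi^\sharp\rb=(1-\Lambda^{-2})\lb\varphi\rb .
\eq

We call $a$ a \emph{coefficient} on $S_\ell$ if, on each side of $\{z=0\}$, it is a constant plus an element of $L^\infty_zH^m$ and is $C^\delta$ in $(x,z)$ up to the boundary, all norms being at most $C$. By (M), a smooth function of coefficients is a coefficient. By \eqref{product}, coefficients multiply $X^\sigma_\ell$ boundedly for $|\sigma|\le m$. A sufficient condition for $a$ to be a coefficient is
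\bq\label{criterion}
\|a\|_{X^{m+\mez}_\ell}+\|\p_za\|_{X^{m-\mez}_\ell}\le C .
\eq
Indeed, (T) then bounds $a(z)$ in $H^m\subset C^\delta$. On each side we also have $\|a(z)-a(z')\|_{m-\mez}\le C|z-z'|^\mez$. Interpolation gives $\|a(z)-a(z')\|_{m-\delta}\le C|z-z'|^\delta$, and $H^{m-\delta}\subset L^\infty$.

\subsection{Flattening the domain}
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
\[
Ef=\chi(2z\Lambda/h)f,\qquad E^-f=1_{\{z<0\}}Ef .
\]
Both vanish for $|z|\ge h/2$, and $Ef\vert_{z=0}=\lb E^-f\rb=f$. By Plancherel's theorem,
\bq\label{est:E}
\|\na Ef\|_{X^\sigma}+\|\p_z\na Ef\|_{X^{\sigma-1}}+\|\na Ef\|_{L^\infty_zH^{\sigma-\mez}}\le C\|f\|_{\sigma+\mez},\qquad\sigma\in\Rr .
\eq
We shall work in the set
\[
\cU=\{\eta\in H^s:\ \|\eta\|_s\le R,\ \|\eta-\eta_0\|_0\le\eps\}
\]
and use the change of variables
\[
y=\varrho(x,z)=z+\eta_*(x)+E(\eta-\eta_*)(x,z),\qquad \eta_*=\Pi_{n_0}\eta_0 .
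\]
For $\eta\in\cU$ we have $\|\eta-\eta_0\|_{s-\delta}\le\eps^{\delta/s}(2R)^{1-\delta/s}$, while $\|\eta_*-\eta_0\|_{s-\delta}\le n_0^{-\delta}R$. We can thus choose $n_0$ and $\eps$, depending only on $(R,h,s,d)$, such that
\bq\label{small}
\|\eta-\eta_0\|_{L^\infty}\le\frac h2,\qquad \|\eta_*-\eta_0\|_{L^\infty}\le\frac h2,\qquad |\p_z\varrho-1|\le\mez\qquad\forall\eta\in\cU .
\eq
Then $(x,z)\mapsto(x,\varrho)$ is a bi-Lipschitz map from
\[
\cD=\{b^-(x)-\eta_*(x)<z<b^+(x)-\eta_*(x)\}
\]
onto the fluid region, and it sends $\{z=0\}$ to $\Sigma$. For one phase, only the part $z<0$ of $\cD$ is kept. The domain $\cD$ does not depend on $\eta$ and contains $S_{3h/2}$. Nothing else about $\Gamma^\pm$ will be used.

Let $\phi$ be a potential and let $(V,B)$ be its gradient in $(x,y)$, all regarded as functions of $(x,z)$. The chain rule and the definition of the \emph{flux} $F$ are the two relations
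\bq\label{bilinear}
\na\phi=(V,0)+B\na\varrho,\qquad \mu F=(0,B)+\Theta(V)\na\varrho,
\eq
where $\Theta(V)Y=(Y^zV,\,-V\cdot Y^x)$. The symmetric matrix
\[
A=A(\eta)=\begin{pmatrix}\p_z\varrho\,\Id&-\na_x\varrho\\ -(\na_x\varrho)^t&\la\na_x\varrho\ra^2/\p_z\varrho\end{pmatrix}
\]
is bounded and uniformly positive definite on $\cD$. It satisfies
\bq\label{A:alg}
A\big((V,0)+B\na\varrho\big)=(0,B)+\Theta(V)\na\varrho\qquad\text{for every }(V,B)\in\Rr^{d+1}.
\eq
Thus $\mu F=A\na\phi$. We also read from \eqref{bilinear} that
\bq\label{BV}
B=\frac{\mu F^z+\na_x\varrho\cdot\na_x\phi}{\la\na_x\varrho\ra^2},\qquad V=\na_x\phi-B\na_x\varrho,\qquad \p_z\phi=B\,\p_z\varrho .
\eq
By \eqref{est:E} and the smoothness of $\eta_*$, the field $\na\varrho-(0,1)$ satisfies \eqref{criterion} on $S_{3h/2}$. So $\na\varrho$ and $A$ are coefficients there, and (M) gives
\bq\label{est:A}
\|A-\Id\|_{X^{m+\mez}_{3h/2}}\le C .
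\eq
Note also that $\na\varrho=(\na\eta,1)$ at $z=0$.

Let $\cH$ be the Hilbert space of all $v\in L^2_{loc}(\cD)$ with $\na v\in L^2(\cD)$ and $\lb v\rb=0$, taken modulo constants when there are two phases. In the new variables, \eqref{transmission} says that $F\perp\na\cH$ in $L^2(\cD)$. By the Lax-Milgram theorem there is a unique such $\phi\in E^-f+\cH$. It satisfies
\bq\label{energy}
\|\na\phi\|_{L^2(\cD)}\le C\|f\|_\mez,\qquad \di F=0,\qquad L(\eta)f=F^z\vert_{z=0}.
\eq

\subsection{Elliptic estimates}
In this subsection $\eta\in\cU$ and $A=A(\eta)$.

\begin{lemm}\label{lemm:local}
Let $\frac h2\le\ell<\ell'\le\frac{3h}2$. Suppose that $\na\varphi,Y\in X^0_{\ell'}$, that $\lb\varphi\rb=f$, and that $F=\mu^{-1}A\na\varphi+Y$ is divergence free in $S_{\ell'}$. Then for $0\le\sigma\le m$,
\bq\label{est:local}
\|(\na\varphi,F)\|_{X^\sigma_\ell}\le C\big(\|f\|_{\sigma+\mez}+\|Y\|_{X^\sigma_{\ell'}}+\|\na\varphi\|_{X^0_{\ell'}}\big).
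\eq
If $Y=0$, this holds for $0\le\sigma\le m+\mez$.
\end{lemm}
\begin{proof}
It suffices to bound the left side by $CN$, where
\[
N=\|f\|_{\sigma+\mez}+\|Y\|_{X^\sigma_{\ell'}}+\|(\na\varphi,F)\|_{X^{\sigma-\delta}_{\ell'}} .
\]
Finitely many applications on nested strips then give \eqref{est:local}.

For $\gamma\in(0,1)$ let $P=\la\gamma D_x\ra^{-s}\Lambda^\sigma(1-\Lambda^{-2})$. This multiplier is bounded on $L^2$, and it satisfies the hypothesis of Lemma \ref{lemm:comm} uniformly in $\gamma$. We claim that
\[
\|[P,A]\na\varphi\|_{X^0_{\ell'}}\le CN .
\]
For $\sigma\le m$ this is \eqref{comm} with $k=0$. If $\sigma>m$ and $Y=0$, then \eqref{trace}, \eqref{BV} and \eqref{product} bound $\na\varphi$ in $L^\infty(I_{\ell'};H^{\sigma-\delta-\mez})$ by $CN$. The claim then follows from \eqref{comm} with $k=\mez$ and \eqref{est:A}.

Set $u=\la\gamma D_x\ra^{-s}\Lambda^\sigma(\varphi-E^-f)^\sharp$. By \eqref{sharp}, we have $\lb u\rb=0$, $u\in H^1(S_{\ell'})$ and $\|u\|_{X^0_{\ell'}}\le CN$. Moreover $P\na\varphi=\na u+\na E^-Pf$, so that
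\[
PF=\mu^{-1}A\na u+Z,\qquad Z=PY+\mu^{-1}[P,A]\na\varphi+\mu^{-1}A\na E^-Pf,\qquad \|Z\|_{X^0_{\ell'}}\le CN .
\]
Take $\kappa\in C_c^\infty(-\ell',\ell')$ equal to $1$ on $[-\ell,\ell]$. Testing $\di PF=0$ against $\kappa(z)^2u\in H^1_0(S_{\ell'})$ gives
\[
\int\kappa^2\mu^{-1}A\na u\cdot\na u=-\int\kappa^2Z\cdot\na u-2\int\kappa\kappa'u\,(\mu^{-1}A\na u+Z)^z .
\]
Hence $\|\kappa\na u\|_{L^2}\le CN$, and so $\|P(\na\varphi,F)\|_{X^0_\ell}\le CN$. We conclude by letting $\gamma\to0$, since $\|(\na\varphi,F)\|_{X^{\sigma-2}_\ell}\le N$.
\end{proof}

\begin{prop}\label{prop:global}
Let $\na\varphi\in L^2(\cD)$ and $\lb\varphi\rb=f\in H^\mez$, and let $Y\in X^0$ be extended by zero outside $S$. If $F=\mu^{-1}A\na\varphi+Y$ is orthogonal to $\na\cH$, then
\bq\label{est:global}
\|(\na\varphi,F)\|_{X^\sigma}\le C\big(\|f\|_{\sigma+\mez}+\|Y\|_{X^\sigma}\big),\qquad|\sigma|\le m .
\eq
In particular,
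\bq\label{est:L}
\|L(\eta)f\|_{\sigma-\mez}\le C\|f\|_{\sigma+\mez},\qquad|\sigma|\le m .
\eq
\end{prop}
\begin{proof}
For $Z\in X^0$, let $v\in\cH$ be determined by $\mu^{-1}A\na v-Z\perp\na\cH$, and put $KZ=\na v\vert_S$. We have $\|\na v\|_{L^2(\cD)}\le C\|Z\|_{X^0}$. By Lemma \ref{lemm:local}, $K$ is therefore bounded on $X^\sigma$ for $0\le\sigma\le m$. Since $A$ is symmetric, $K$ is symmetric on $X^0$. By duality it is also bounded in the norm of $X^\sigma$ for $-m\le\sigma\le0$. Now \eqref{est:global} follows from \eqref{product}, \eqref{est:E} and the formula
\[
\na\varphi=\na E^-f-K\big(Y+\mu^{-1}A\na E^-f\big)\quad\text{in }S .
\]
Taking $Y=0$ and using \eqref{trace} gives \eqref{est:L}.
\end{proof}

\begin{lemm}\label{lemm:coef}
If $\phi$ is the potential with jump $\eta$, then $\|(\na\phi,F)\|_{X_h^{m+\mez}}\le C$, and $\na\phi$, $V$ and $B$ are coefficients on $S_h$.
\end{lemm}
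\begin{proof}
The bound follows from \eqref{energy} and Lemma \ref{lemm:local} with $Y=0$. It implies that $\na_x\phi$ and $F^z$ satisfy \eqref{criterion}, and we conclude by \eqref{BV}.
\end{proof}

\subsection{Exact linearization}
Let $\eta_1,\eta_2\in\cU$. We mark with an index $j$ the objects associated with the interface $\eta_j$ and the potential with jump $\eta_j$. Set
\[
w=\eta_1-\eta_2,\qquad\varphi=\phi_1-\phi_2,\qquad\psi=\varrho_1-\varrho_2=Ew,
\]
so that $\lb\varphi\rb=\psi\vert_{z=0}=w$.

\begin{lemm}\label{lemm:identity}
We have
\bq\label{identity}
\mu(F_1-F_2)=A_1\na\varphi+\big(\Theta(V_2)-B_2A_1\big)\na\psi
\eq
and
\bq\label{est:diff}
\|(\na\varphi,\na\psi,F_1-F_2)\|_{X^\sigma}\le C\|w\|_{\sigma+\mez},\qquad|\sigma|\le m .
\eq
\end{lemm}
\begin{proof}
Subtracting the relations \eqref{bilinear} for $j=1,2$ gives
\begin{align*}
\na\varphi-B_2\na\psi&=(V_1-V_2,0)+(B_1-B_2)\na\varrho_1,\\
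\mu(F_1-F_2)-\Theta(V_2)\na\psi&=(0,B_1-B_2)+\Theta(V_1-V_2)\na\varrho_1 .
\end{align*}
By \eqref{A:alg}, $A_1$ maps the first line to the second. This is \eqref{identity}. The last term in \eqref{identity} is supported in $S$, and by Lemma \ref{lemm:coef} it is a coefficient times $\na Ew$. Thus \eqref{est:diff} follows from \eqref{est:E} and Proposition \ref{prop:global}.
\end{proof}

\begin{lemm}\label{lemm:RT}
If $\eps$ is small enough in terms of $(R,\ma,h,s,d,\mu^\pm)$, then every $\eta\in\cU$ satisfies $\RT(\eta)\ge\tdm\ma$ and $\dist(\eta,\Gamma^\pm)\ge\tdm h$.
\end{lemm}
\begin{proof}
The second bound follows from \eqref{small}. For the first, we decrease $\eps$ while keeping $\eta_*$ fixed, which does not affect the preceding constants. Take $\eta_1=\eta$ and $\eta_2=\eta_0$. On each side of $\{z=0\}$ in $S$, the field $\na\varphi$ is bounded by $C$ in $C^\delta$ (Lemma \ref{lemm:coef}) and by $C\|w\|_\mez\le C\eps^{1-\frac1{2s}}$ in $L^2$. By interpolation, $\|\na\varphi\|_{L^\infty(S)}\le C\eps^\vartheta$ for some $\vartheta=\vartheta(s,d)>0$. It remains to note that $\RT(\eta)-\RT(\eta_0)=-\lb\p_z\varphi\rb$.
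\end{proof}
From now on $\eps$ is fixed as in Lemma \ref{lemm:RT}.

\subsection{The principal symbol}\label{subsection:symbol}
Fix a real function $\theta\in C_c^\infty(\{|x|<1\})$ with $\|\theta\|_0=1$. For $r\in(0,1)$ let $\theta_r=r^{-d/2}\theta(\cdot/r)$, and define the windowed Fourier transform
\[
Wu(x_0,\xi)=(2\pi)^{-\frac d2}\int_{\Rr^d}e^{-ix\cdot\xi}\theta_r(x-x_0)u(x)\,dx .
\]
We measure it in $L^2_\sigma=L^2(\la\xi\ra^{2\sigma}dx_0d\xi)$. Constants that may depend on $r$ are written $C_r$. We denote by $\cE_\sigma(u)$ any quantity bounded by
\[
Cr^\delta\|u\|_\sigma+C_r\|u\|_{\sigma-\delta},
\]
where the norms are those of $X^\sigma$ and $X^{\sigma-\delta}$ if $u$ is defined on $S$. According to Lemma \ref{lemm:W}, up to errors of this kind $W$ turns $\na_x$ into $i\xi$ and a coefficient into its value at $x_0$. Such errors can be absorbed. Indeed, given $c>0$ and $k\ge\mez$, we first fix $r$ small and then use interpolation and Young's inequality to get
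\bq\label{absorb}
\cE_{\sigma+k}(w)\,\|w\|_{\sigma+k}\le\frac c2\|w\|^2_{\sigma+k}+C\|w\|_\sigma^2 .
\eq
For $\eta\in\cU$ we set
\[
\beta=\na\eta(x_0),\qquad \ld(x_0,\xi)=\big(\la\beta\ra^2|\xi|^2-(\beta\cdot\xi)^2\big)^\mez,\qquad\text{so that}\quad|\xi|\le\ld\le C|\xi| .
\]

\begin{prop}\label{prop:symbol}
Let $\eta\in\cU$, $A=A(\eta)$ and $\delta-m\le\sigma\le m$. Let $V$ and $B$ be arbitrary coefficients on $S$, and let $Q=\Theta(V)-BA$. Suppose that $\na\varphi,\na\psi\in X^0\cap X^\sigma$ and
\[
\mu F=A\na\varphi+Q\na\psi,\quad \di F=0\quad\text{in }S,\qquad \lb\varphi\rb=\psi\vert_{z=0}=w\in H^{\sigma+\mez}.
\]
Put $q=F^z\vert_{z=0}$ and $\cE=\cE_\sigma(\na\varphi,\na\psi)+\cE_{\sigma+\mez}(w)$. Then
\bq\label{symbol}
\|Wq-p\,Ww\|_{L^2_{\sigma-\mez}}\le\cE,\qquad p=\frac{(1-\lb B\rb)\ld-i\xi\cdot(V^-+V^+)}{\mu^-+\mu^+},
\eq
where $V^\pm$ and $B^\pm$ are the values at $(x_0,0^\pm)$. If moreover $1-\lb B\rb\ge\ma$, then
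\bq\label{coercive}
(q,w)_\sigma\ge c\|w\|_{\sigma+\mez}^2-\cE\,\|w\|_{\sigma+\mez}.
\eq
\end{prop}
\begin{proof}
Let $\wt\varphi=W\varphi^\sharp$, $\wt\psi=W\psi^\sharp$, $\wt F=WF$ and $\sD=(i\xi,\p_z)$. We work on the side $\pm z>0$, and an index $0$ denotes the value of a coefficient at $(x_0,0^\pm)$. For almost every $(x_0,\xi)$, the functions $\wt\varphi$, $\wt\psi$ and $\wt F^z$ are $H^1$ in $z$ on this side. Dot products are bilinear.

{\bf Step 1.} We derive an ordinary differential equation. Set
\[
\tau=\frac{-i\beta\cdot\xi\mp\ld}{\la\beta\ra^2},\qquad\zeta=(-i\xi,\tau),\qquad\text{and recall that}\quad A_0=\begin{pmatrix}\Id&-\beta\\-\beta^t&\la\beta\ra^2\end{pmatrix}.
\]
Then $\zeta\cdot A_0\zeta=0$ and $(A_0\zeta)^z=\mp\ld$. Consequently, for any scalar function $u(z)$,
\[
\zeta\cdot A_0\sD u=\mp\ld(\p_z+\tau)u .
\]
Directly from the definitions we also have
\[
\zeta\cdot\Theta(V_0)\sD u=-i\xi\cdot V_0\,(\p_z+\tau)u,\qquad (\p_z+\tau)\wt F^z=\sD\cdot\wt F+\zeta\cdot\wt F .
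\]
These three identities show that the function
\[
\omega^\pm=\mu\wt F^z\pm\ld(\wt\varphi-B_0\wt\psi)+i\xi\cdot V_0\,\wt\psi
\]
solves
\bq\label{ODE}
(\p_z+\tau)\omega^\pm=\mu\,\sD\cdot\wt F+\zeta\cdot\cR,\qquad \cR=\mu\wt F-A_0\sD\wt\varphi-Q_0\sD\wt\psi .
\eq

{\bf Step 2.} We estimate the right side. The part of $\cR$ that involves $\varphi$ equals
\[
\big(W(A\na\varphi)-A(x_0,z)W\na\varphi\big)+A_0\big(W\na\varphi-\sD\wt\varphi\big)+\big(A(x_0,z)-A_0\big)W\na\varphi .
\]
In $L^2_zL^2_\sigma$, the first term is bounded by $\cE$, by \eqref{W:coef} and \eqref{comm} with $k=0$. The second is bounded by $C_r\|\na\varphi\|_{X^{\sigma-1}}$, by \eqref{sharp} and \eqref{W:mult}. The third is pointwise at most $C|z|^\delta|W\na\varphi|$. The part that involves $\psi$ is treated identically, with $Q$ in place of $A$. Thus
\[
|\cR|\le\cR_1+C|z|^\delta\cR_2,\qquad \|\cR_1\|_{L^2_zL^2_\sigma}+\|\cR_2\|_{L^2_zL^2_{\sigma-\delta}}\le\cE,
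\]
where $\cR_2=|W\na\varphi|+|W\na\psi|$. Next, \eqref{product} and \eqref{trace} give
\bq\label{est:Fq}
\|F\|_{X^\nu}+\|q\|_{\nu-\mez}\le C\|(\na\varphi,\na\psi)\|_{X^\nu},\qquad\nu\in\{\sigma-\delta,\sigma\}.
\eq
Since $\sD\cdot\wt F=i\xi\cdot WF^x-W\di_xF^x$, we deduce from \eqref{W:mult} and \eqref{sharp} that
\[
\cR_3=|\sD\cdot\wt F|+|\omega^\pm|\qquad\text{satisfies}\qquad\|\cR_3\|_{L^2_zL^2_{\sigma-1}}\le C_r\|(F,\na\varphi,\na\psi)\|_{X^{\sigma-1}}\le\cE .
\]

{\bf Step 3.} We integrate. For $0<\pm z<h/2$ we have $|e^{\tau z}|\le Ce^{-c\la\xi\ra|z|}$, and $|\zeta|\le C|\xi|$. Integrating the derivative of $(1-2|z|/h)e^{\tau z}\omega^\pm$ over this interval, and using \eqref{ODE} and the Cauchy-Schwarz inequality, we get
\begin{align*}
|\omega^\pm(0)|&\le C\int e^{-c\la\xi\ra|z|}\big(\la\xi\ra\cR_1+\la\xi\ra|z|^\delta\cR_2+\cR_3\big)\,dz\\
&\le C\big(\la\xi\ra^{\mez}\|\cR_1\|_{L^2_z}+\la\xi\ra^{\mez-\delta}\|\cR_2\|_{L^2_z}+\la\xi\ra^{-\mez}\|\cR_3\|_{L^2_z}\big).
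\end{align*}
Hence $\|\omega^\pm(0)\|_{L^2_{\sigma-\mez}}\le\cE$. When we sum over the phases, the traces of $\varphi$ appear only through their jump:
\[
\omega^-(0)+\omega^+(0)=(\mu^-+\mu^+)\big(Wq-p\,W(1-\Lambda^{-2})w\big).
\]
The contribution of $\Lambda^{-2}w$ is at most $C_r\|w\|_{\sigma-\tdm}$, so \eqref{symbol} follows. Finally, if $1-\lb B\rb\ge\ma$ then $\RE p\ge c|\xi|$. In this case \eqref{coercive} follows from \eqref{symbol}, \eqref{est:Fq} and \eqref{Garding} with $k=\mez$.
\end{proof}

\section{Uniform {\it a priori} estimates}\label{section:apriori}
We show that the gravity term and the capillary term are separately coercive. Uniformity in $\s$ is then automatic.

\begin{prop}\label{prop:gravity}
For $\eta\in\cU\cap H^{s+\mez}$,
\bq\label{apriori:G}
\|\cG(\eta)\|_{s-\mez}\le C(1+\|\eta\|_{s+\mez}),\qquad(\cG(\eta),\eta)_s\ge c\|\eta\|_{s+\mez}^2-C .
\eq
\end{prop}
\begin{proof}
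Let $\phi$ be the potential with jump $\eta$, and let $\p_j=\p_{x_j}$. Since $m+\mez>1$, Lemma \ref{lemm:coef} shows that the functions in \eqref{bilinear} are bounded on $S_h$ and have $x$-derivatives in $L^2(S_h)$. Differentiating \eqref{bilinear} and applying \eqref{A:alg}, as in Lemma \ref{lemm:identity}, we find
\[
\mu\,\p_jF=A\na\p_j\phi+\big(\Theta(V)-BA\big)\na\p_j\varrho,\qquad\di\p_jF=0\quad\text{in }S_h .
\]
Moreover, $\lb\p_j\phi\rb=\p_j\varrho\vert_{z=0}=\p_j\eta$ and $\|\na\p_j\phi\|_{X^0_h}\le C$. By \eqref{est:E} and Lemma \ref{lemm:local} with $(\ell,\ell')=(\frac h2,h)$,
\[
\|(\na\p_j\phi,\na\p_j\varrho,\p_jF)\|_{X^\sigma}\le C(1+\|\eta\|_{\sigma+\tdm}),\qquad0\le\sigma\le m .
\]
We have $\p_j\cG(\eta)=\p_jF^z\vert_{z=0}$, and $\|\cG(\eta)\|_{m-\mez}\le C$ by \eqref{est:L}. So the first inequality in \eqref{apriori:G} follows from \eqref{trace}.

By Lemma \ref{lemm:RT}, we may apply \eqref{coercive} with $\sigma=m$ and $(\varphi,\psi,w)=(\p_j\phi,\p_j\varrho,\p_j\eta)$. This yields
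\[
(\p_j\cG(\eta),\p_j\eta)_m\ge c\|\p_j\eta\|^2_{s-\mez}-\big(C_r+\cE_{s+\mez}(\eta)\big)\|\eta\|_{s+\mez}.
\]
Now $(\cG(\eta),\eta)_s=(\cG(\eta),\eta)_m+\sum_j(\p_j\cG(\eta),\p_j\eta)_m$, where $|(\cG(\eta),\eta)_m|\le C$. Also $\sum_j\|\p_j\eta\|_{s-\mez}^2\ge\|\eta\|^2_{s+\mez}-R^2$. We conclude by \eqref{absorb} and Young's inequality.
\end{proof}

For the capillary term, we write $H(\eta)=-\sM(\na\eta):\na^2\eta$, where
\[
\sM(\beta)=\la\beta\ra^{-1}\Id-\la\beta\ra^{-3}\beta\otimes\beta,\qquad\sM(\beta)\xi\cdot\xi=\la\beta\ra^{-3}\ld^2 .
\]
Thus $\cC(\eta)=\cP(\eta)\eta$, with the linear operator
\[
\cP(\eta)w=-L(\eta)\big(\sM(\na\eta):\na^2w\big).
\]

\begin{prop}\label{prop:capillary}
Let $\eta\in\cU$ and $w\in H^{s+\tdm}$. Assume either that $\sigma=s-1$, or that $\sigma=s$ and $w=\eta$. Then
\bq\label{apriori:C}
\|\cP(\eta)w\|_{\sigma-\tdm}\le C\|w\|_{\sigma+\tdm},\qquad(\cP(\eta)w,w)_\sigma\ge c\|w\|^2_{\sigma+\tdm}-C\|w\|_\sigma^2 .
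\eq
\end{prop}
\begin{proof}
Let $\sM=\sM(\na\eta)$, $f=-\sM:\na^2w$ and $q=L(\eta)f=\cP(\eta)w$. Note that $f\in H^m\subset H^\mez$. We claim that
\bq\label{est:f}
\|f\|_\nu\le C\|w\|_{\nu+2}\quad\text{for }\nu\in\Big\{\sigma-\mez-\delta,\ \sigma-\mez\Big\},\qquad\|[\Lambda^{\sigma-\mez},\sM]\na^2w\|_0\le C\|w\|_{\sigma+\tdm-\delta}.
\eq
If $\sigma=s-1$, these follow from \eqref{product} and \eqref{comm} with $k=0$. If $\sigma=s$ and $w=\eta$, the first bound follows from (M) and the divergence form of $f=H(\eta)$. The second follows from \eqref{comm} with $k=\mez$, because (M) and interpolation give
\[
\|\sM-\Id\|_{m+\mez}\|\na^2\eta\|_{m-\delta}\le C\|\eta\|_{s+\mez}\|\eta\|_{s+1-\delta}\le C\|\eta\|_s\|\eta\|_{s+\tdm-\delta}.
\]
By \eqref{est:L} and \eqref{est:f}, $\|q\|_{\nu-1}\le C\|w\|_{\nu+2}$ for both values of $\nu$. This contains the first inequality in \eqref{apriori:C}, and it shows that $\cE_{\sigma-\tdm}(q)\le\cE_{\sigma+\tdm}(w)$.

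From \eqref{est:f}, \eqref{W:coef} and \eqref{W:mult} we obtain
\[
\|Wf-\la\beta\ra^{-3}\ld^2\,Ww\|_{L^2_{\sigma-\mez}}\le\cE_{\sigma+\tdm}(w).
\]
Next we apply \eqref{symbol} at the index $\sigma-1\in\{m-1,m\}$, with $V=0$, $B=0$, $\psi=Ef$, and $\varphi$ the potential with jump $f$. In view of \eqref{est:global} and \eqref{est:f}, this gives
\[
\Big\|Wq-\frac{\ld}{\mu^-+\mu^+}Wf\Big\|_{L^2_{\sigma-\tdm}}\le\cE_{\sigma-\mez}(f)\le\cE_{\sigma+\tdm}(w).
\]
Therefore $\|Wq-p\,Ww\|_{L^2_{\sigma-\tdm}}\le\cE_{\sigma+\tdm}(w)$, where $p=(\mu^-+\mu^+)^{-1}\la\beta\ra^{-3}\ld^3\ge c|\xi|^3$. We conclude by \eqref{Garding} and \eqref{absorb} with $k=\tdm$.
\end{proof}

\section{Contraction estimates}\label{section:contraction}
\begin{prop}\label{prop:contraction}
Let $\eta_1,\eta_2\in\cU$ and $w=\eta_1-\eta_2$.

(i) For $\sigma\in\{s-2,s-1\}$,
\begin{align}
\|\cG(\eta_1)-\cG(\eta_2)\|_{\sigma-\mez}&\le C\|w\|_{\sigma+\mez},\label{Lip:G}\\
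(\cG(\eta_1)-\cG(\eta_2),w)_\sigma&\ge c\|w\|^2_{\sigma+\mez}-C\|w\|^2_\sigma.\label{mono:G}
\end{align}

(ii) If in addition $\eta_1,\eta_2\in H^{s+\tdm}$, then
\begin{align}
\|\cC(\eta_1)-\cC(\eta_2)\|_{s-\frac52}&\le C(1+\|\eta_2\|_{s+\mez})\|w\|_{s+\mez},\label{Lip:C}\\
(\cC(\eta_1)-\cC(\eta_2),w)_{s-1}&\ge c\|w\|^2_{s+\mez}-C(1+\|\eta_2\|^2_{s+\tdm})\|w\|^2_{s-1}.\label{mono:C}
\end{align}
\end{prop}
\begin{proof}
(i) Both values of $\sigma$ lie in $[\delta-m,m]$, since $m>\mez+\delta$. In the notation of Lemma \ref{lemm:identity}, $\cG(\eta_1)-\cG(\eta_2)=(F_1-F_2)^z\vert_{z=0}$. So \eqref{Lip:G} follows from \eqref{est:diff} and \eqref{trace}. By \eqref{identity}, Proposition \ref{prop:symbol} applies with $A=A_1$ and $(V,B)=(V_2,B_2)$. Here $1-\lb B_2\rb=\RT(\eta_2)\ge\ma$, and $\cE\le\cE_{\sigma+\mez}(w)$ by \eqref{est:diff}. Thus \eqref{coercive} and \eqref{absorb} give \eqref{mono:G}.

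(ii) By the mean value formula, (M), \eqref{product} and \eqref{est:E},
\[
\|A_1-A_2\|_{L^\infty_zH^m}+\|\sM(\na\eta_1)-\sM(\na\eta_2)\|_m\le C\|w\|_s .
\]
Moreover, $A_1-A_2$ is supported in $S$. Let $\varphi_1$ and $\varphi_2$ be the potentials for $\eta_1$ and $\eta_2$ with the same jump $f\in H^\mez$. Then $\lb\varphi_1-\varphi_2\rb=0$, and the difference of the fluxes is
\[
\mu^{-1}A_1\na(\varphi_1-\varphi_2)+\mu^{-1}(A_1-A_2)\na\varphi_2 .
\]
Applying \eqref{est:global} with $\sigma=s-2$, first to $\varphi_2$ and then to $\varphi_1-\varphi_2$, we get from \eqref{trace} that
\[
\|L(\eta_1)f-L(\eta_2)f\|_{s-\frac52}\le C\|w\|_s\|f\|_{s-\tdm}.
\]
Together with \eqref{est:L} and \eqref{product}, this shows that
\[
\cC(\eta_1)-\cC(\eta_2)=\cP(\eta_1)w+e,\qquad e=\big(\cP(\eta_1)-\cP(\eta_2)\big)\eta_2,\qquad\|e\|_{s-\frac52}\le C\|\eta_2\|_{s+\mez}\|w\|_s .
\]
Proposition \ref{prop:capillary} with $\sigma=s-1$ now gives \eqref{Lip:C}. It also gives \eqref{mono:C}, because
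\[
|(e,w)_{s-1}|\le C\|\eta_2\|_{s+\mez}\|w\|_{s-1}^{\frac13}\|w\|_{s+\mez}^{\frac53}\le\frac c2\|w\|^2_{s+\mez}+C\|\eta_2\|^6_{s+\mez}\|w\|^2_{s-1}
\]
and $\|\eta_2\|_{s+\mez}^6\le R^4\|\eta_2\|^2_{s+\tdm}$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{section:proof}
Let $\s\in[0,1]$ and $\cN=\g\,\cG+\s\,\cC$. Suppose that $\eta_1(t),\eta_2(t)\in\cU$ have the regularity required of solutions. Suppose also that $w=\eta_1-\eta_2$ satisfies
\[
\p_tw+\cN(\eta_1)-\cN(\eta_2)=e\in L^2_tH^{s-\tdm}.
\]
Then (T), \eqref{mono:G} and \eqref{mono:C} give
\bq\label{stability}
\frac d{dt}\|w\|^2_{s-1}+c\big(\|w\|^2_{s-\mez}+\s\|w\|^2_{s+\mez}\big)\le C\big(1+\s\|\eta_2\|^2_{s+\tdm}\big)\|w\|^2_{s-1}+2(e,w)_{s-1}.
\eq
The proof of the theorem consists of four steps, which treat $\s=0$ and $\s>0$ together. Except in Step 3, we take $R=\|\eta_0\|_s+1$.

{\bf Step 1. Uniform time of existence.} Let $n$ be so large that $\|\Pi_n\eta_0-\eta_0\|_0\le\eps/2$. Consider the ordinary differential equation in $\Pi_nL^2$
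\[
\p_t\eta_n+\Pi_n\cN(\eta_n)=0,\qquad\eta_n(0)=\Pi_n\eta_0 .
\]
By \eqref{Lip:G} and \eqref{Lip:C}, its vector field is Lipschitz on $\cU\cap\Pi_nL^2$. The initial datum is interior to this set, so $\eta_n$ exists until it reaches the boundary. Up to that time, Propositions \ref{prop:gravity} and \ref{prop:capillary} yield
\bq\label{uniform}
\|\eta_n(t)\|_s^2+c\int_0^t\big(\|\eta_n\|^2_{s+\mez}+\s\|\eta_n\|^2_{s+\tdm}\big)\,dt'\le\|\eta_0\|_s^2+Ct .
\eq
By \eqref{est:L} and \eqref{apriori:C}, $\|\cN(\eta_n)\|_{s-\tdm}\le C(1+\s\|\eta_n\|_{s+\tdm})$. Since $s>\tdm$, it follows that for $t\le1$,
\bq\label{est:N}
\|\cN(\eta_n)\|_{L^2([0,t];H^{s-\tdm})}\le C,\qquad\|\eta_n(t)-\eta_0\|_0\le\frac\eps2+C\sqrt t .
\eq
Choose $T_*\le1$ such that $CT_*<1$ and $C\sqrt{T_*}<\eps/2$. Then $\eta_n$ cannot reach the boundary of $\cU$ on $[0,T_*]$. This time is independent of $n$ and $\s$.

{\bf Step 2. Existence.} Let $n'\ge n$ and $w=\eta_n-\eta_{n'}$. Then \eqref{stability} holds with
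\[
e=(1-\Pi_n)\cN(\eta_n)-(1-\Pi_{n'})\cN(\eta_{n'}).
\]
The Fourier transform of $e$ vanishes for $|\xi|<n$, so $|(e,w)_{s-1}|\le n^{-1}\|e\|_{s-\tdm}\|w\|_{s+\mez}$. In addition, $\|w(0)\|_{s-1}\le R/n$. By \eqref{uniform}, \eqref{est:N} and Gr\"onwall's lemma,
\[
\|w\|^2_{L^\infty H^{s-1}}+\|w\|^2_{L^2H^{s-\mez}}+\s\|w\|^2_{L^2H^{s+\mez}}\le\frac Cn .
\]
Thus $\eta_n$ converges in these norms to a limit $\eta=\eta^{(\s)}$ with $\eta(0)=\eta_0$. By weak lower semicontinuity, $\eta$ satisfies \eqref{main:bound} and $\eta(t)\in\cU$ for all $t$. Lemma \ref{lemm:RT} then gives \eqref{main:RT}. By \eqref{Lip:G} and \eqref{Lip:C}, $\cN(\eta_n)\to\cN(\eta)$ in $L^1H^{s-\frac52}$, so $\eta$ solves \eqref{evol}.

If $\s>0$, then $\eta\in L^2H^{s+\tdm}$ and $\p_t\eta\in L^2H^{s-\tdm}$. If $\s=0$, then $\eta\in L^2H^{s+\mez}$, and $\p_t\eta\in L^2H^{s-\mez}$ by \eqref{apriori:G}. In both cases (T) shows that $\eta\in C([0,T_*];H^s)$.

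{\bf Step 3. Uniqueness.} Let $\eta'$ be another solution with datum $\eta_0$. Let $[0,t_0]$ be the largest interval on which $\eta'=\eta$, and suppose that $t_0<T_*$. By \eqref{main:RT}, Sections \ref{section:prelim}--\ref{section:contraction} apply with $(\eta(t_0),\ma/2,h/2)$ in place of $(\eta_0,\ma,h)$, and with $R$ large enough to bound both solutions in $H^s$. Being continuous in $L^2$, both solutions remain in the corresponding set $\cU$ for a short time after $t_0$. There \eqref{stability} holds with $e=0$, and Gr\"onwall's lemma gives $\eta'=\eta$. This contradicts the choice of $t_0$ and completes the proof of (i).

{\bf Step 4. Convergence.} Both $\eta^{(\s)}$ and $\eta^{(0)}$ take values in $\cU$. Their difference $w=\eta^{(\s)}-\eta^{(0)}$ solves
\[
\p_tw+\g\big(\cG(\eta^{(\s)})-\cG(\eta^{(0)})\big)=-\s\,\cC(\eta^{(\s)}),\qquad w(0)=0 .
\]
Let $\sigma\in\{s-2,s-1\}$. Proposition \ref{prop:capillary} at the index $\sigma+1$ gives $\|\cC(\eta^{(\s)})\|_{\sigma-\mez}\le C\|\eta^{(\s)}\|_{\sigma+\frac52}$. By (T), \eqref{mono:G} and Young's inequality,
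\[
\frac d{dt}\|w\|_\sigma^2+c\|w\|^2_{\sigma+\mez}\le C\|w\|^2_\sigma+C\s^2\|\eta^{(\s)}\|^2_{\sigma+\frac52}.
\]
Gr\"onwall's lemma then yields
\[
\|w\|_{L^\infty H^\sigma}+\|w\|_{L^2H^{\sigma+\mez}}\le C\s\,\|\eta^{(\s)}\|_{L^2H^{\sigma+\frac52}} .
\]
By \eqref{main:bound}, the right side is at most $C\sqrt\s$ when $\sigma=s-1$, and at most $C\s$ when $\sigma=s-2$. These are \eqref{main:root} and \eqref{main:opt}. \qed

\appendix
\section{Commutators and the windowed Fourier transform}\label{appendix}
The two lemmas below are of a standard type. We prove them in the form used above.

\begin{lemm}\label{lemm:comm}
Let $k\in\{0,\mez\}$ and $\delta-m\le\sigma\le m+k$. Let $P$ be a Fourier multiplier with $|P(\xi)|+\la\xi\ra|\na P(\xi)|\le C\la\xi\ra^\sigma$. Then
\bq\label{comm}
\|[P,a]u\|_0\le C\big(\|a\|_m\|u\|_{\sigma-\delta}+\|a\|_{m+k}\|u\|_{\sigma-\delta-k}\big).
\eq
The left side is unchanged if a constant is added to $a$. Moreover, \eqref{product} holds.
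\end{lemm}
\begin{proof}
Write $\xi''=\xi-\xi'$ and $\nu=m-\delta>\frac d2$. Up to a constant factor, the Fourier transform of $[P,a]u$ is $\int(P(\xi)-P(\xi'))\hat a(\xi'')\hat u(\xi')\,d\xi'$. We claim that
\bq\label{kernel}
|P(\xi)-P(\xi')|\le C\la\xi''\ra^m\la\xi'\ra^{\sigma-\delta}\big(\la\xi''\ra^{-\nu}+\la\xi\ra^{-\nu}\big)+C\la\xi''\ra^{m+k}\la\xi'\ra^{\sigma-\delta-k}\la\xi'\ra^{-\nu}.
\eq
If $|\xi''|\le\mez\la\xi'\ra$, the mean value theorem bounds the left side by $C|\xi''|\la\xi'\ra^{\sigma-1}\le C\la\xi''\ra^\delta\la\xi'\ra^{\sigma-\delta}$, which is the first term. Otherwise $\la\xi\ra+\la\xi'\ra\le C\la\xi''\ra$, and $|P(\xi')|$ is again bounded by the first term. As for $P(\xi)$, we have in this case
\[
\la\xi\ra^\sigma\le C\la\xi''\ra^{m+k}\la\xi'\ra^{\sigma-m-k}\quad\text{if }\sigma\ge0,\qquad \la\xi\ra^{\sigma+\nu}\la\xi'\ra^{\delta-\sigma}\le C\la\xi''\ra^m\quad\text{if }\sigma<0 .
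\]
The second inequality holds because the exponents on its left are nonnegative and add up to $m$. These two bounds correspond to the third and second terms, so \eqref{kernel} is proved.

Now pair $[P,a]u$ with a function in $L^2$. Each term of \eqref{kernel} produces an integral $\iint f_1(\xi-\xi')f_2(\xi')f_3(\xi)\,d\xi d\xi'$ of three $L^2$ functions, one of which carries the extra factor $\la\cdot\ra^{-\nu}\in L^2$ and so lies in $L^1$. Young's inequality gives \eqref{comm}.

Taking $P=\Lambda^\sigma$ and $k=0$, and using $H^m\subset L^\infty$, we obtain \eqref{product} for $0\le\sigma\le m$. Negative $\sigma$ follow by duality.
\end{proof}

Recall the notation $W$, $L^2_\sigma$ and $\cE_\sigma$ from Subsection \ref{subsection:symbol}.

\begin{lemm}\label{lemm:W}
(i) $W$ is an isometry from $L^2$ into $L^2_0$. If $\sigma\in\Rr$, and $P=\Lambda^k$ with $k\in\Rr$ or $P=\p_x^\alpha$ with $|\alpha|=k$, then
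\bq\label{W:mult}
\|Wu\|_{L^2_\sigma}\le C_r\|u\|_\sigma,\qquad\|WPu-P(\xi)Wu\|_{L^2_\sigma}\le C_r\|u\|_{\sigma+k-1}.
\eq
(ii) Let $a$ be a constant plus an element of $H^m$, both of size at most $C$. For $\delta-m\le\sigma\le m+\mez$,
\bq\label{W:coef}
\|W(au)-a(x_0)Wu\|_{L^2_\sigma}\le\cE_\sigma(u)+\|[\Lambda^\sigma,a]u\|_0 .
\eq
(iii) (G\r arding's inequality.) Let $k\ge\mez$, and let $p(x_0,\xi)$ satisfy $|p|\le C\la\xi\ra^{2k}$ and $\RE p\ge c|\xi|^{2k}$. For real $q\in H^{\sigma-k}$ and $w\in H^{\sigma+k}$,
\bq\label{Garding}
(q,w)_\sigma\ge c\|w\|^2_{\sigma+k}-\big(\|Wq-p\,Ww\|_{L^2_{\sigma-k}}+\cE_{\sigma-k}(q)+\cE_{\sigma+k}(w)\big)\|w\|_{\sigma+k}.
\eq
\end{lemm}
\begin{proof}
(i) With the unitary Fourier transform,
\[
Wu(x_0,\xi)=(2\pi)^{-\frac d2}\int e^{-ix_0\cdot(\xi-\xi')}\hat\theta_r(\xi-\xi')\hat u(\xi')\,d\xi' .
\]
Plancherel's theorem in $x_0$ gives
\[
\|Wu\|^2_{L^2_\sigma}=\iint\la\xi\ra^{2\sigma}|\hat\theta_r(\xi-\xi')|^2|\hat u(\xi')|^2\,d\xi d\xi',
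\]
which equals $\|u\|_0^2$ when $\sigma=0$. The same formula holds for $WPu-P(\xi)Wu$, with the extra factor $|P(\xi')-P(\xi)|^2$. By Peetre's inequality and the mean value theorem, there is $N$ such that
\[
\la\xi\ra^\sigma\le C\la\xi-\xi'\ra^N\la\xi'\ra^\sigma,\qquad|P(\xi')-P(\xi)|\le C\la\xi-\xi'\ra^N\la\xi'\ra^{k-1}.
\]
Since $\hat\theta_r$ decays rapidly, \eqref{W:mult} follows.

(ii) On the support of $\theta_r(x-x_0)$ we have $|a(x)-a(x_0)|\le Cr^\delta$. By Plancherel's theorem in $\xi$,
\[
\|W(a\Lambda^\sigma u)-a(x_0)W\Lambda^\sigma u\|_{L^2_0}\le Cr^\delta\|u\|_\sigma .
\]
By (i), the function on the left differs from $\la\xi\ra^\sigma(W(au)-a(x_0)Wu)$ in $L^2_0$ by at most
\[
\|[\Lambda^\sigma,a]u\|_0+C_r\big(\|au\|_{\sigma-1}+\|u\|_{\sigma-1}\big).
\]
Finally, $\|au\|_{\sigma-1}\le C\|u\|_{\sigma-\delta}$ by \eqref{product} at the index $\min(\sigma-\delta,m)$.

(iii) Let $v=W\Lambda^{\sigma+k}w$. By (i), $\|v\|_{L^2_0}=\|w\|_{\sigma+k}$ and $(q,w)_\sigma=\RE(W\Lambda^{\sigma-k}q,v)_{L^2_0}$. Again by (i),
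\[
\|W\Lambda^{\sigma-k}q-\la\xi\ra^{-2k}p\,v\|_{L^2_0}\le\|Wq-p\,Ww\|_{L^2_{\sigma-k}}+C_r\big(\|q\|_{\sigma-k-1}+\|w\|_{\sigma+k-1}\big).
\]
It remains to use that $\la\xi\ra^{-2k}\RE p\ge c-C\la\xi\ra^{-1}$ and $\|v\|_{L^2_{-1}}\le C_r\|w\|_{\sigma+k-1}$.
\end{proof}

\end{document}
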